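\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\DD{\mathbb D}
\def\H{\mathbb H}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\S{\mathcal S}
\def\Om{\Omega}
\def\la{\lambda}
\def\th{\vartheta}
\def\tth{\widetilde{\vartheta}}
\def\ii{\mathrm i}
\def\e{\mathrm e}
\def\dd{\mathrm d}
\def\ol{\overline}
\def\rdet{\operatorname{det}^{1/2}}
\def\idet{\operatorname{det}^{-1/2}}

\begin{document}

\title[Quantization of abelian varieties by Landau levels]
{Quantization of abelian varieties: all nonnegative polarizations from the lowest Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

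\begin{abstract}
We give a short proof of the theorem of Baier, Mour\~ao and Nunes that half-form corrected theta functions extend, as distributional sections, to an $Sp(2g,\R)$-invariant frame of the quantum bundle over the closed Siegel disc. The weak equations of covariant constancy are solved by a series in the Landau levels of one fixed complex structure. A single inequality controls this series for K\"ahler, mixed and real polarizations.

Unitarity and transitivity of the Blattner-Kostant-Sternberg (BKS) pairing maps follow. The proof also gives continuity of the frame in every Sobolev space of order less than $-g/2$, and this bound is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symplectic torus $\T^{2g}$ is one of the few compact manifolds on which the dependence of geometric quantization on the polarization can be followed explicitly. Its K\"ahler quantizations at level $k$ are spaces of theta functions, and they are identified with one another by a heat equation \cite{AdPW,Hi}. Real polarizations with compact leaves were compared, at even level, by Manoliu \cite{Ma}.

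Baier, Mour\~ao and Nunes \cite{BMN} brought these cases into one family. The invariant nonnegative polarizations are parametrized by the closed Siegel disc $\DD_g$, and each of them has a space of polarized distributional sections. Theorem 3.10 of \cite{BMN} says that the half-form corrected theta functions extend continuously to $\DD_g$, give a basis of every such space, and are invariant under $Sp(2g,\R)$. As a consequence, the BKS pairing maps are unitary and transitive. (The fact that the dimension is constant is also credited there to Andersen.)

The proof in \cite{BMN} transfers the equations to tempered distributions on $\R^g$ and solves them on the part of the disc where $\det(1+\tau)\neq0$. It then computes how the equations transform under metaplectic integral operators, and uses a result on symplectic orbits to move every other point into that part.

In this work, we treat the whole disc at once and remain on the torus. In terms of the ladder operators $a,a^*$ of the complex structure $\tau=0$, the equations read $a\psi=\tau a^*\psi$. Their solutions are the series
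\[
 \psi=\exp\big(\tfrac12\,a^*\!\cdot\tau a^*\big)\,s ,
\]
with $s$ in the lowest Landau level. The condition $\|\tau\|\le1$, which defines the disc, bounds the norm of each term by that of the preceding one, up to a factor $1+O(1/n)$. So the terms grow at most polynomially, and the series converges as a distribution, uniformly in $\tau$. No charts, orbits or transformation laws for the equations are needed. The symplectic group enters only in the invariance statement, which follows by continuity from a Gaussian integral.

The objects we use are classical. The exponential above is the squeezed vacuum of the theory of Bogoliubov transformations \cite{Be,Wo}; for its role in the quantization of a vector space see Kirwin and Wu \cite{KW}. For ladder operators and Landau levels on compact manifolds, and on abelian varieties in particular, see \cite{Ch,CCT}. The closest earlier results concern the linear case, where a nonnegative Lagrangian subspace annihilates exactly one line of generalized vectors. This appears in the Fock model in Robinson and Rawnsley \cite{RR}, and in the Schr\"odinger model in H\"ormander \cite[Proposition 5.1]{Ho}. One could count the solutions on the torus by quoting these results, or by quoting Bargmann's description of tempered distributions \cite{Ba}. We use none of them. Their place is taken by the inequality (\ref{key}), which gives existence, continuity and the sharp regularity together.

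Section \ref{prelim} fixes the setting, with the conventions of \cite{BMN}. Section \ref{bundle} solves the equations and proves the main result, Theorem \ref{main}. Section \ref{bks} deduces the properties of the BKS pairing.

\section{Preliminaries on sections, polarizations and half-forms}\label{prelim}

We write $x\cdot y=\sum x_jy_j$. If the eigenvalues of a matrix $Z$ have nonnegative real part, $\rdet Z$ denotes the product of their principal square roots, which depends continuously on $Z$. For $Z$ symmetric with $\operatorname{Re}Z>0$ and $b\in\R^g$, one has \cite[Appendix A]{F}
\begin{equation}\label{gauss}
 \int_{\R^g}\e^{-\pi v\cdot Zv-2\pi\ii\, b\cdot v}\,\dd v=(\idet Z)\,\e^{-\pi b\cdot Z^{-1}b}.
\end{equation}

\subsection{The line bundle and its theta functions}

Fix $g,k\ge1$, and give $\T^{2g}=\R^{2g}/\Z^{2g}$ the form $\omega=\sum\dd y_j\wedge\dd x_j$. The space $\Gamma^\infty(L^k)$ of smooth sections of the level $k$ prequantum bundle consists of the smooth functions on $\R^{2g}$ with
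\[
 s(x+e_j,y)=\e^{-k\pi\ii y_j}s(x,y),\qquad s(x,y+e_j)=\e^{k\pi\ii x_j}s(x,y).
\]
Its inner product is $\langle s,s'\rangle=\int_{[0,1]^{2g}}s\,\ol{s'}$. The covariant derivatives
\[
 \nabla_{x_j}=\partial_{x_j}-k\pi\ii y_j,\qquad \nabla_{y_j}=\partial_{y_j}+k\pi\ii x_j
\]
are skew-symmetric, and their only nonzero commutators are $[\nabla_{x_j},\nabla_{y_j}]=2k\pi\ii$. They extend continuously to the space $\Gamma^{-\infty}(L^k)$ of distributional sections.

For $l\in(\Z/k\Z)^g$ and a Schwartz function $f\in\S(\R^g)$, define a section
\[
 W_lf(x,y)=\e^{-k\pi\ii x\cdot y}\sum_{p\in\Z^g+l/k}f(y-p)\,\e^{2k\pi\ii p\cdot x}.
\]
Termwise differentiation gives $\nabla_xW_lf=W_l(-2k\pi\ii yf)$ and $\nabla_yW_lf=W_l(\partial_yf)$. Integrating first in $x$ gives $\langle W_lf,W_{l'}f'\rangle=\delta_{ll'}\int_{\R^g}f\ol{f'}$.

For $\Om$ in the Siegel upper half-space $\H_g$, the theta functions are
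\[
 \th^l_\Om=W_l\gamma_\Om,\qquad \gamma_\Om(y)=\e^{k\pi\ii y\cdot\Om y}.
\]
By the preceding formulas and (\ref{gauss}), they satisfy $(\Om\nabla_x+\nabla_y)\th^l_\Om=0$ and
\begin{equation}\label{inner}
 \langle\th^l_\Om,\th^{l'}_{\Om'}\rangle=\delta_{ll'}\idet\big(-\ii k(\Om-\ol{\Om'})\big).
\end{equation}

\subsection{Polarizations and the weak equations}

The closed Siegel disc $\DD_g$ is the compact convex set of complex symmetric $g\times g$ matrices $\tau$ with operator norm $\|\tau\|\le1$. We identify its interior with $\H_g$ by
\[
 \Om=\ii(1-\tau)(1+\tau)^{-1}.
\]
The invariant nonnegative polarizations are the $\P_\tau$, $\tau\in\DD_g$, where $\ol{\P}_\tau$ is spanned by the $g$ components of $\ii(1-\tau)\partial_x+(1+\tau)\partial_y$. The polarization is K\"ahler when $\|\tau\|<1$ and real when $\tau$ is unitary.

Let $\widetilde\Q_\tau$ be the space of $\psi\in\Gamma^{-\infty}(L^k)$ that satisfy the weak equations of covariant constancy
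\begin{equation}\label{weak}
 \big(\ii(1-\tau)\nabla_x+(1+\tau)\nabla_y\big)\psi=0.
\end{equation}
For $\|\tau\|<1$ this operator is $(1+\tau)(\Om\nabla_x+\nabla_y)$, so that
\[
 \tth^l_\tau:=\idet(1+\tau)\,\th^l_\Om\in\widetilde\Q_\tau .
\]

\subsection{Half-forms}

The constant $g$-forms annihilated by $\ol{\P}_\tau$ form a line $K_\tau$. It is spanned by the wedge product $\eta_\tau$ of the components of $(1+\tau)\dd x-\ii(1-\tau)\dd y$. The half-form bundle $\sqrt K\to\DD_g$ is the trivial line bundle with frame $\sqrt{\eta_\tau}$. The quantum bundle $\Q$ is the family of spaces
\[
 \Q_\tau=\widetilde\Q_\tau\otimes\sqrt K_\tau\subset\Gamma^{-\infty}(L^k)\otimes\sqrt K_\tau .
\]
In the interior, $\eta_\tau=\det(1+\tau)\,\dd^gz_\Om$ with $z_\Om=x-\Om y$, and one sets $\sqrt{\dd^gz_\Om}=\idet(1+\tau)\sqrt{\eta_\tau}$. The corrected theta functions are
\[
 \sigma^l_\tau=\th^l_\Om\otimes\sqrt{\dd^gz_\Om}=\tth^l_\tau\otimes\sqrt{\eta_\tau},\qquad\|\tau\|<1 .
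\]

\section{The quantum bundle from the lowest Landau level}\label{bundle}

\subsection{Ladder operators}

Put
\[
 a_j=\frac{\ii\nabla_{x_j}+\nabla_{y_j}}{\sqrt{4k\pi}},\qquad
 a_j^*=\frac{\ii\nabla_{x_j}-\nabla_{y_j}}{\sqrt{4k\pi}},\qquad
 N=\sum_{j=1}^ga_j^*a_j .
\]
Then $a_j^*$ is the formal adjoint of $a_j$, and $[a_j,a_h^*]=\delta_{jh}$, $[a_j,a_h]=[a_j^*,a_h^*]=0$. With $a$ and $a^*$ regarded as columns of $g$ operators, (\ref{weak}) becomes
\begin{equation}\label{ladder}
 a\psi=\tau a^*\psi .
\end{equation}

The operator $N=\frac1{4k\pi}\nabla^*\nabla-\frac g2$ is a nonnegative elliptic operator of order two on a compact manifold, so it has the usual eigenfunction expansion \cite{LM,Sh}. Namely, its eigenvalues form a discrete subset of $[0,\infty)$, and its eigenspaces $E_\la$, the Landau levels, are finite-dimensional spaces of smooth sections. Every distributional section is the sum $\sum_\la\Pi_\la\psi$ of its orthogonal projections to them. For real $r$, the Sobolev space $H^r\subset\Gamma^{-\infty}(L^k)$ is the completion of $\bigoplus E_\la$ in the norm
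\[
 \|\psi\|_r^2=\sum_\la(1+\la)^r\,\|\Pi_\la\psi\|^2 .
\]
We set $E_\la=0$ when $\la$ is not an eigenvalue.

\begin{lem}\label{levels}
If $s\in E_\la$, then $a_js\in E_{\la-1}$, $a_j^*s\in E_{\la+1}$, and
\begin{equation}\label{norms}
 \sum_j\|a_js\|^2=\la\|s\|^2,\qquad\sum_j\|a_j^*s\|^2=(\la+g)\|s\|^2 .
\end{equation}
The sections $\tth^l_0=\th^l_{\ii}$ form a basis of $E_0$.
\end{lem}

\begin{proof}
The first sentence follows from $[N,a_j]=-a_j$, $[N,a_j^*]=a_j^*$ and $\sum a_ja_j^*=N+g$. In particular $E_0=\bigcap\ker a_j$, and this space contains the orthogonal sections $\th^l_\ii$.

The proof that they span is the classical one. For $s\in E_0$, expand
\[
 \e^{k\pi\ii x\cdot y}s=\sum_{p\in k^{-1}\Z^g}f_p(y)\,\e^{2k\pi\ii p\cdot x}.
\]
The equation $as=0$ says $\partial_yf_p=-2k\pi(y-p)f_p$, so $f_p=c_p\e^{-k\pi|y-p|^2}$. Quasi-periodicity in $y$ gives $c_{p+e_j}=c_p$. Hence $s=\sum_lc_{l/k}\th^l_\ii$.
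\end{proof}

\subsection{Solving the weak equations}

Let $q_\tau=\frac12\sum_{j,h}\tau_{jh}\,a_j^*a_h^*$.

\begin{prop}\label{solve}
For every $\tau\in\DD_g$, the projection $\Pi_0:\widetilde\Q_\tau\to E_0$ is an isomorphism. Its inverse is
\[
 s\longmapsto\e^{q_\tau}s=\sum_{n\ge0}\frac{q_\tau^{\,n}s}{n!}.
\]
For each $s\in E_0$ and $r>g/2$, the series converges in $H^{-r}$ uniformly on $\DD_g$.
\end{prop}

\begin{proof}
Let $\psi\ne0$ solve (\ref{ladder}), and let $\la$ be least with $\Pi_\la\psi\neq0$. Applying $\Pi_{\la-1}$ to the equation gives
\[
 a\,\Pi_\la\psi=\tau a^*\,\Pi_{\la-2}\psi=0 .
\]
By (\ref{norms}), $\la=0$. Thus $\Pi_0$ is injective on $\widetilde\Q_\tau$.

Now let $s\in E_0$ and $s_n=q_\tau^{\,n}s/n!\in E_{2n}$. Since $\tau$ is symmetric, $[a,q_\tau]=\tau a^*$, and this commutes with $q_\tau$. As $as=0$, we obtain
\begin{equation}\label{rec}
 as_n=\tau a^*s_{n-1}\qquad(n\ge1).
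\end{equation}
Take norms, using (\ref{norms}) and $\|\tau\|\le1$:
\begin{equation}\label{key}
 2n\,\|s_n\|^2=\sum_j\|a_js_n\|^2\le\sum_j\|a_j^*s_{n-1}\|^2=(2n-2+g)\,\|s_{n-1}\|^2 .
\end{equation}
Therefore, with a constant $C$ depending only on $g$,
\[
 \|s_n\|^2\le\|s\|^2\prod_{m=1}^n\Big(1+\frac{g/2-1}{m}\Big)\le C\,n^{g/2-1}\|s\|^2 .
\]
Since $\sum_{n\ge1}(1+2n)^{-r}n^{g/2-1}<\infty$ for $r>g/2$, the orthogonal series $\psi=\sum s_n$ converges in $H^{-r}$, uniformly in $\tau$. Summing (\ref{rec}) shows that $\psi$ solves (\ref{ladder}), and $\Pi_0\psi=s$.
\end{proof}

\subsection{The symplectic action}\label{action}

To state the invariance of the frame, we recall the action considered in \cite{BMN}. A matrix $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in Sp(2g,\R)$ permutes the nonnegative Lagrangian subspaces, and so acts on $\DD_g$ by a homeomorphism $\tau\mapsto M\tau$. In the interior,
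\[
 M\Om=(A\Om+B)(C\Om+D)^{-1},\qquad (M^{-1})^*\dd^gz_\Om=\det(C\Om+D)\,\dd^gz_{M\Om}.
\]

The definition of the action on sections rests on two standard facts \cite{F,G}. First, the Weil-Brezin map $(f_l)\mapsto\sum_l W_lf_l$ extends to a topological isomorphism $\S'(\R^g)^{k^g}\to\Gamma^{-\infty}(L^k)$. Second, the metaplectic group is the group of continuous automorphisms of $\S'(\R^g)$ generated by the operators
\[
 Sf(u)=\varepsilon\,k^{g/2}|\det R|^{1/2}\int_{\R^g}\e^{k\pi\ii(u\cdot Pu-2Ru\cdot v+v\cdot Qv)}f(v)\,\dd v .
\]
Here $P,Q,R$ are real matrices, $P$ and $Q$ are symmetric, $R$ is invertible, and $\varepsilon^2=\ii^{-g}\operatorname{sign}\det R$. This group covers $Sp(2g,\R)$ with kernel $\pm1$, and the generator $S$ lies over
\[
 M=\begin{pmatrix}PR^{-1}&PR^{-1}Q-{}^tR\\ R^{-1}&R^{-1}Q\end{pmatrix},
 \qquad M\Om=P-{}^tR(\Om+Q)^{-1}R .
\]
It acts on sections by $S(W_lf)=W_l(Sf)$.

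Formula (\ref{gauss}), with $Z=-\ii k(\Om+Q)$ and $b=kRu$, gives
\begin{equation}\label{Stheta}
 S\th^l_\Om=j_S(\Om)^{-1}\,\th^l_{M\Om},
\end{equation}
where $j_S(\Om)=\varepsilon^{-1}|\det R|^{-1/2}\rdet(-\ii(\Om+Q))$. Note that
\[
 j_S(\Om)^2=\det(\Om+Q)/\det R=\det(C\Om+D).
\]
By composition, (\ref{Stheta}) holds for every metaplectic $S$, and it determines a continuous square root $j_S$ of $\det(C\Om+D)$, with $j_{-S}=-j_S$. The action on half-forms is
\begin{equation}\label{Shalf}
 S\sqrt{\dd^gz_\Om}=j_S(\Om)\sqrt{\dd^gz_{M\Om}} .
\end{equation}

This action extends continuously to $\sqrt K\to\DD_g$. Indeed, $(M^{-1})^*\eta_\tau=J(\tau)\eta_{M\tau}$ with $J$ continuous and nowhere zero on the convex set $\DD_g$. So $J$ has two continuous square roots, and over the connected interior (\ref{Shalf}) is multiplication by one of them in the frame $\sqrt\eta$.

Finally, $M(\psi\otimes\nu)=S\psi\otimes S\nu$ does not depend on the sign of $S$. It defines the action of $Sp(2g,\R)$ on $\Gamma^{-\infty}(L^k)\otimes\sqrt K$.

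\subsection{The theta frame on the closed disc}

We can now prove the theorem of Baier, Mour\~ao and Nunes, together with an explicit formula for the extension.

\begin{thm}\label{main}
For each $l\in(\Z/k\Z)^g$, the map $\tau\mapsto\tth^l_\tau$ has a continuous extension $\DD_g\to\Gamma^{-\infty}(L^k)$, namely
\begin{equation}\label{formula}
 \tth^l_\tau=\e^{q_\tau}\th^l_\ii .
\end{equation}
It is continuous with values in $H^{-r}$ for every $r>g/2$. The sections $\sigma^l_\tau=\tth^l_\tau\otimes\sqrt{\eta_\tau}$ form a basis of $\Q_\tau$ for every $\tau\in\DD_g$, and they trivialize $\Q$ as a vector bundle of rank $k^g$. Moreover,
\[
 M\sigma^l_\tau=\sigma^l_{M\tau}\qquad\text{for all }M\in Sp(2g,\R),\ \tau\in\DD_g .
\]
\end{thm}

\begin{proof}
Let $\|\tau\|<1$. Since $-\ii(\Om+\ii)=2(1+\tau)^{-1}$, formula (\ref{inner}) gives
\[
 \langle\tth^l_\tau,\th^{l'}_\ii\rangle=\delta_{ll'}(2k)^{-g/2}=\langle\th^l_\ii,\th^{l'}_\ii\rangle .
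\]
By Lemma \ref{levels}, this means $\Pi_0\tth^l_\tau=\th^l_\ii$. So Proposition \ref{solve} gives (\ref{formula}) in the interior.

The right side of (\ref{formula}) is a series of polynomials in $\tau$ that converges in $H^{-r}$ uniformly on $\DD_g$. It is therefore the required continuous extension. By the same proposition, $(\tau,s)\mapsto\e^{q_\tau}s\otimes\sqrt{\eta_\tau}$ is a fibrewise linear homeomorphism $\DD_g\times E_0\to\Q$, whose inverse is given by $\Pi_0$. It carries the basis $\th^l_\ii$ to the sections $\sigma^l_\tau$.

In the interior, $M\sigma^l_\tau=\sigma^l_{M\tau}$ is the product of (\ref{Stheta}) and (\ref{Shalf}). Both sides are continuous in $\tau$, so the identity holds on all of $\DD_g$.
\end{proof}

In particular, the action of $Sp(2g,\R)$ preserves $\Q$. In \cite{BMN} this is a step in the proof; here it is a consequence.

\begin{rem}
The exponent cannot be improved. If $\tau$ is unitary, then (\ref{key}) is an equality, so $\|s_n\|^2$ is comparable to $n^{g/2-1}\|s\|^2$. Hence no nonzero element of $\widetilde\Q_\tau$ lies in $H^{-g/2}$. For real polarizations, the count of solutions and a loss of slightly more than $g/2$ derivatives also occur in the work of Cosentino and Flaminio on Heisenberg nilmanifolds \cite{CF}.
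\end{rem}

\section{The BKS pairing}\label{bks}

\subsection{Unitarity and transitivity}

Over the interior, the BKS pairing of $\Q_\tau$ with $\Q_{\tau'}$ is the product of the $L^2$ pairing of sections and the half-form pairing
\begin{equation}\label{halfpair}
 \big\langle\sqrt{\dd^gz_\Om},\sqrt{\dd^gz_{\Om'}}\big\rangle=\rdet\frac{\Om-\ol{\Om'}}{2k\ii}.
\end{equation}
The deduction of its properties from Theorem \ref{main} follows \cite{BMN}.

\begin{thm}\label{pairing}
The BKS pairing has a unique continuous extension to $\Q\times\Q$. For all $\tau,\tau'\in\DD_g$,
\[
 \langle\sigma^l_\tau,\sigma^{l'}_{\tau'}\rangle_{BKS}=2^{-g/2}k^{-g}\,\delta_{ll'} .
\]
\end{thm}

\begin{proof}
In the interior, multiply (\ref{inner}) by (\ref{halfpair}). The pairing thus has a constant matrix in a frame that is continuous on $\DD_g$, and the interior is dense.
\end{proof}

Taking $\tau=\tau'$ gives the inner product of $\Q_\tau$. The pairing map $B_{\tau,\tau'}:\Q_\tau\to\Q_{\tau'}$ is defined by $\langle B_{\tau,\tau'}\sigma,\sigma'\rangle_{\Q_{\tau'}}=\langle\sigma,\sigma'\rangle_{BKS}$.

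\begin{cor}
For all $\tau,\tau',\tau''\in\DD_g$, the map $B_{\tau,\tau'}$ is unitary and $B_{\tau',\tau''}B_{\tau,\tau'}=B_{\tau,\tau''}$. For $M\in Sp(2g,\R)$, the map $B_{\tau,M\tau}$ is the action of $M$.
\end{cor}

\begin{proof}
By Theorem \ref{pairing}, $B_{\tau,\tau'}\sigma^l_\tau=\sigma^l_{\tau'}$, and these bases have the same Gram matrix. The last assertion is the invariance in Theorem \ref{main}.
\end{proof}

\subsection{The pairing at boundary points}

The series (\ref{formula}) also shows how to compute the extended pairing from the sections themselves. In the interior,
\[
 \frac{\Om-\ol{\Om'}}{2\ii}=(1+\tau)^{-1}(1-\tau\ol{\tau'})(1+\ol{\tau'})^{-1}.
\]
Fixing the branch at $\tau=\tau'=0$, we can therefore rewrite (\ref{halfpair}) as
\begin{equation}\label{halfdisc}
 \langle\sqrt{\eta_\tau},\sqrt{\eta_{\tau'}}\rangle=k^{-g/2}\rdet(1-\tau\ol{\tau'}),
\end{equation}
which is continuous on $\DD_g\times\DD_g$.

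\begin{prop}
Let $\tau,\tau'\in\DD_g$ satisfy $\det(1-\tau\ol{\tau'})\neq0$, and let $\psi\in\widetilde\Q_\tau$, $\psi'\in\widetilde\Q_{\tau'}$. Then
\[
 \langle\psi\otimes\sqrt{\eta_\tau},\psi'\otimes\sqrt{\eta_{\tau'}}\rangle_{BKS}
 =\langle\sqrt{\eta_\tau},\sqrt{\eta_{\tau'}}\rangle\,
 \lim_{t\uparrow1}\sum_{n\ge0}t^{2n}\langle\Pi_{2n}\psi,\Pi_{2n}\psi'\rangle .
\]
\end{prop}

\begin{proof}
It suffices to take $\psi=\tth^l_\tau$ and $\psi'=\tth^{l'}_{\tau'}$. By (\ref{formula}), $t^n\Pi_{2n}\tth^l_\tau=\Pi_{2n}\tth^l_{t\tau}$. So for $0<t<1$ the sum is the $L^2$ product $\langle\tth^l_{t\tau},\tth^{l'}_{t\tau'}\rangle$. By Theorem \ref{pairing}, this equals $2^{-g/2}k^{-g}\delta_{ll'}/\langle\sqrt{\eta_{t\tau}},\sqrt{\eta_{t\tau'}}\rangle$. Now let $t\uparrow1$ and use (\ref{halfdisc}).
\end{proof}

\begin{rem}
The hypothesis holds whenever $\|\tau'\|<1$. In that case $\psi'$ is smooth, and the limit is the value of the distribution $\psi$ on $\ol{\psi'}$, as in \cite{BMN}. It also holds for any two transverse real polarizations, whether or not their leaves are compact.
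\end{rem}

\end{document}
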